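\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathbf f}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{A converse to the sum rules:\\ classification of the gems of spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
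A gem is an equivalence between a summability condition on recursion coefficients and a condition on the spectral measure. Large deviations for random matrices produce a gem for each polynomial potential. We prove a converse for measures with essential support in an interval. Suppose that a coefficient condition of finite range is equivalent to the finiteness of $\int F(x,w(x))\,dx+\sum G(\lambda)$, where $w$ is the density, $\lambda$ runs over the outliers, $F\ge0$ is any Borel function and $G\geq 0$ is continuous and monotone. Then it is equivalent to a Szeg\H o condition with a polynomial weight together with the matching Lieb--Thirring condition. The smooth gems are exactly the domains of the rate functions of one-cut polynomial matrix models, and the Killip--Simon class is the only nontrivial gem of range zero. On the unit circle, the gems are exactly the higher order Szeg\H o classes. For matrix measures, the only possible entropy is the logarithm of the determinant.
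\end{abstract}

\section{Introduction}

A measure on the line or on the circle can be described by its density and its singular part, or by the recursion coefficients of its orthogonal polynomials. A condition that is simple in one description is rarely simple in the other. Simon \cite{Sim11} calls the exceptions \emph{gems}. The first one is the Szeg\H o--Verblunsky theorem: the Verblunsky coefficients are square summable if and only if the logarithm of the density $w$ is integrable. Its counterpart on the line is the theorem of Killip and Simon \cite{KS}. For a measure with essential support in $[-2,2]$ and outliers $\lambda_j$,
\begin{equation}\label{KSgem}
\sum_n b_n^2+(a_n-1)^2<\infty\iff
\int_{-2}^2\sqrt{4-x^2}\,\log w\,dx>-\infty\ \text{ and }\ \sum_j(|\lambda_j|-2)^{3/2}<\infty .
\end{equation}

Many gems have been found since. Polynomial weights were inserted in the logarithmic integral in \cite{LNS,Kup,NPVY,SZ,DK}, and matrix measures were treated in \cite{DKS}. Gamboa, Nagel and Rouault \cite{GNR} showed that the underlying sum rules are two expressions of one large deviation rate function. Their method gives sum rules for all polynomial potentials \cite{GNRpoly,BSZ} and for the matrix Jacobi ensemble \cite{GNRJac}. Much recent work concerns the simplest way of writing the coefficient side for a given weight, see \cite{Luk,BSZ,Yan}.

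All these results have the same shape. The density enters through its logarithm, the weight is a polynomial multiple of the semicircle law, and the Lieb--Thirring exponent exceeds the edge exponent of the weight by one. It is natural to ask whether this shape reflects the methods, which start from Jensen's formula or from a log-gas, or whether no other gem exists. We know of no earlier result on this question.

In this paper we show that no other gem exists. We assume only that both conditions are local, and we do not assume that the equivalence comes from an identity. Theorem \ref{thm:line} then derives the logarithm, the polynomial weight and the Lieb--Thirring exponents. Theorem \ref{thm:smooth} says that the large deviation method is complete: every gem with a smooth coefficient side is the domain of the rate function of a matrix model. Theorems \ref{thm:circle} and \ref{thm:matrix} treat the unit circle and matrix measures.

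The main obstacle is that an equivalence of two finiteness conditions gives no formula to expand, and the functions on both sides are unknown. We use a symmetry instead. A coefficient condition of range $r$ sees only the blocks of $r+1$ consecutive coefficients, so it survives every rearrangement that keeps these blocks. Such rearrangements can change the measure considerably. By comparing two Gaussian sequences whose covariances agree near the diagonal, we show that $-\log w$ can be moved around freely as long as finitely many of its moments are kept. This forces a polynomial weight. By cutting two Jacobi matrices along a common block and exchanging their halves, we turn entropy into outliers and back. This forces the exponents.

Several ingredients are classical. Sparse perturbations and the averaging of their phases go back to Pearson \cite{Pea}, see also \cite{KLS}. The genericity of singular measures is used as in Simon \cite{Sim95}. Test sequences were applied to higher order Szeg\H o theorems by Lukic \cite{Luk}. Reflectionless matrices are parametrized by a single Herglotz function as in \cite{HMR}. The existence halves of Theorems \ref{thm:smooth} and \ref{thm:circle} are the known results of \cite{NPVY,GNRpoly,DK,BSZ}.

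Section \ref{sec:def} fixes the notation and defines gems. Section \ref{sec:results} states the classification. Section \ref{sec:tools} sets up the rearrangements and states the technical lemmas. The main results are proved in Section \ref{sec:main} and the lemmas in Section \ref{sec:tech}.

\section{Measures, coefficients and local conditions}\label{sec:def}

\subsection{Jacobi and Verblunsky coefficients}

Let $\cS$ be the set of probability measures on $\R$ with compact infinite support and essential support in $[-2,2]$. For $\mu\in\cS$, let $w$ be the density of the absolutely continuous part and $E(\mu)$ the set of outliers, that is, of atoms outside $[-2,2]$. We list the Jacobi coefficients $b_n\in\R$, $a_n>0$ in one sequence
\[(c_1,c_2,c_3,c_4,\dots)=(b_1,a_1,b_2,a_2,\dots).\]
The free coefficients $b_n=0$, $a_n=1$ belong to the semicircle law $\SC$, whose density we call $\sigma$. Changing $a_1$ to $\sqrt2$ gives the arcsine density $w_0=1/(\pi\sqrt{4-x^2})$. We write $x=2\cos\theta$ and $z=e^{i\theta}$, and we regard functions on $[-2,2]$ also as functions of $\theta\in[0,\pi]$.

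A measure with infinite support on the unit circle has Verblunsky coefficients $\alpha_j$, $j\ge0$, in the unit disc. With $\rho_j=(1-|\alpha_j|^2)^{1/2}$, the reversed orthonormal polynomials satisfy
\begin{equation}\label{szego}
\varphi^*_{j+1}=\rho_j^{-1}\big(\varphi_j^*-\alpha_jz^{j+1}\overline{\varphi_j^*}\big),\qquad |z|=1 .
\end{equation}
If the $\alpha_j$ are real, the image of the measure under $\theta\mapsto2\cos\theta$ is supported in $[-2,2]$, and the $\alpha_j$ are its canonical moments up to an affine change. Its Jacobi coefficients are given by the Geronimus relations, with $\alpha_{-1}=-1$ (\cite[Theorem 13.1.7]{OPUC}):
\begin{equation}\label{ger}
\begin{split}
b_{n+1}&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2},\\
a_{n+1}^2&=(1-\alpha_{2n-1})(1-\alpha_{2n}^2)(1+\alpha_{2n+1}).
\end{split}
\end{equation}
Thus $c_k$ depends only on $\alpha_{k-3},\alpha_{k-2},\alpha_{k-1}$. If the $\alpha_j$ vanish eventually, then $w=w_0/|\varphi_j^*|^2$ for large $j$.

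\subsection{Gems}

A \emph{measure condition} is a condition of the form
\begin{equation}\label{M}
\int_{-2}^2F(x,w(x))\,dx+\sum_{\lambda\in E(\mu)}G(\lambda)<\infty .\tag{M}
\end{equation}
Here $F:[-2,2]\times[0,\infty)\to[0,\infty]$ is Borel. The function $G:\R\setminus[-2,2]\to[0,\infty)$ is continuous, and nondecreasing in $|\lambda|$ on each of the two half-lines. Integrands with $F(x,t)\ge-C(1+t)$, such as $-\sigma(x)\log t$, are covered by adding $C(1+t)$.

A \emph{coefficient condition of range $r$} is a condition of the form
\begin{equation}\label{C}
\sup_N\Big|\sum_{k=1}^Nf_k(c_k,\dots,c_{k+r})\Big|<\infty .\tag{C}
\end{equation}
Here $f_k=f_o$ for odd $k$ and $f_k=f_e$ for even $k$, where $f_o,f_e$ are continuous real functions. If they are nonnegative, \eqref{C} is the convergence of a series. Finitely many such convergence conditions can be added to form a single one.

A \emph{gem of range $r$} is a nonempty set $\cG\subset\cS$ which is both the set of $\mu\in\cS$ satisfying some condition \eqref{M} and the set of $\mu\in\cS$ satisfying some condition \eqref{C}. It is \emph{smooth} if $f_o,f_e$ can be taken $C^\infty$.

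For a polynomial $A\ge0$ on $[-2,2]$, let $\cG_A$ be the set of $\mu\in\cS$ such that
\begin{equation}\label{GA}
\int_{-2}^2A(x)\sqrt{4-x^2}\,\log w(x)\,dx>-\infty,\qquad
\sum_{\lambda\in E(\mu)}|A(\lambda)|\,(\lambda^2-4)^{3/2}<\infty .
\end{equation}
In particular $\cG_0=\cS$, and $\cG_1$ is the Killip--Simon class \eqref{KSgem}.

\subsection{The known sum rules}

Let $A$ be a polynomial, nonnegative on $\R$, with $\int A\,d\SC=1$. Then $\mu_V=A\cdot\SC$ is the equilibrium measure of a polynomial potential $V$. Let $J_{[N]}$ be the upper left $N\times N$ corner of the Jacobi matrix of $\mu$, and set $T_N(\mu)=\tr V(J_{[N]})-2\sum_{n<N}\log a_n$. By \cite[Theorem 3.3 and Section 3.2]{GNRpoly}, see also \cite{NPVY}, every $\mu\in\cS$ satisfies
\begin{equation}\label{sumrule}
\lim_{N\to\infty}\big(T_N(\mu)-T_N(\mu_V)\big)=\mathcal I_V(\mu):=\mathcal K(\mu_V\,|\,\mu)+\sum_{\lambda\in E(\mu)}\Big|\int_{\pm2}^\lambda A(t)\sqrt{t^2-4}\,dt\Big| .
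\end{equation}
Here $\mathcal K$ is the relative entropy, $\pm$ is the sign of $\lambda$, and both sides may be $+\infty$. The functional $\mathcal I_V$ is the large deviation rate function for the spectral measure in the matrix model with potential $V$. For $A=1$ the left side is $\sum_n(b_n^2/2+a_n^2-1-\log a_n^2)$, and \eqref{sumrule} is the Killip--Simon sum rule.

On the circle, let $P\ge0$ be a nonzero trigonometric polynomial of degree $d$. By \cite[Section 3]{BSZ}, see also \cite{DK}, there is a continuous function $f$ of $d+1$ consecutive Verblunsky coefficients whose partial sums are bounded if and only if $\int P\log w\,d\theta>-\infty$.

\section{The classification of gems}\label{sec:results}

\begin{thm}\label{thm:line}
Every gem of range $r$ equals $\cG_A$ for a polynomial $A$ of degree at most $r$ which is nonnegative on $[-2,2]$. In particular, the only gems of range zero are $\cS$ and the Killip--Simon class.
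\end{thm}

\begin{thm}\label{thm:smooth}
The smooth gems are exactly $\cS$ and the sets $\{\mathcal I_V<\infty\}$, with $\mathcal I_V$ as in \eqref{sumrule}.
\end{thm}

On the circle, a gem of range $r$ is defined in the same way. The measures are the probability measures with infinite support, the measure condition is $\int F(\theta,w(\theta))\,d\theta<\infty$ with $F\ge0$ Borel, and the coefficient condition is $\sup_N|\sum_{k\le N}f(\alpha_k,\dots,\alpha_{k+r})|<\infty$ with $f$ continuous.

\begin{thm}\label{thm:circle}
The gems of range $r$ on the unit circle are exactly the sets $\{\int P\log w\,d\theta>-\infty\}$, where $P\ge0$ is a trigonometric polynomial of degree at most $r$.
\end{thm}

For $p\times p$ matrix measures, we replace $\cS$ by the set of nontrivial normalized compactly supported measures with essential support in $[-2,2]$. The $c_k$ are the block Jacobi coefficients, normalized so that the off-diagonal blocks are positive definite. In \eqref{M}, the density is a matrix $W$, the function $F(x,W)$ depends on $W$ only through its eigenvalues, and each outlier is counted with the rank of its weight.

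\begin{thm}\label{thm:matrix}
Every gem of range $r$ for $p\times p$ matrix measures is given by \eqref{GA} with $w$ replaced by $\det W$, for a polynomial $A$ of degree at most $r$ which is nonnegative on $[-2,2]$.
\end{thm}

Two weighted $L^1$ spaces coincide only if the weights are comparable. Comparing with the lists above therefore gives the following.

\begin{cor}
\begin{enumerate}
\item On the circle, no coefficient condition of finite range is equivalent to any of the following: $w>0$ a.e.; the Szeg\H o condition on a proper arc; $\int w\log w<\infty$; $\int w^{-s}<\infty$ with $s>0$; $\int(\log_+(1/w))^s<\infty$ with $0<s\neq1$; $\int_{-\pi}^\pi|\theta|^s\log w>-\infty$ with $s>0$ not an even integer.
\item On the line, let $s>-1$ and $s'>0$. The conditions $\int(4-x^2)^s\log w>-\infty$ and $\sum(|\lambda|-2)^{s'}<\infty$ can define a gem only if $s'=s+1$ and $s\in\{\frac12,\frac32,\frac52,\dots\}$. They define a smooth gem if and only if $s'=s+1$ and $s\in\{\frac12,\frac52,\frac92,\dots\}$.
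\end{enumerate}
\end{cor}

\begin{rem}\rm
We do not treat essential spectra with several bands, where gems are also known \cite{DKS,Yud,GNRpoly}. We do not treat conditions of infinite range either. This leaves out conditions on canonical moments relative to an interval larger than the band, although the resulting class in \cite{GNRJac} is again of Killip--Simon type. Finally, if $A$ has a zero of odd order at $\pm2$, we show that $\cG_A$ is not a smooth gem, but we do not decide whether it is a gem.
\end{rem}

\section{Rearrangements of the coefficients}\label{sec:tools}

We fix a gem $\cG$ of range $r$ on the line, with functions $F,G,f_o,f_e$. The lemmas of this section are proved in Section \ref{sec:tech}.

\subsection{The densities allowed by a gem}

Put $\Phi(w)=\int F(x,w(x))\,dx$, and let $\cW$ be the set of integrable $w\ge0$ with $\Phi(w)<\infty$. A measurable function which agrees at each point with one of finitely many members of $\cW$ belongs to $\cW$. We call this \emph{patching}.

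\begin{lem}\label{lem:up}
If $w\in\cW$ and $\int w\,dx<1$, then every integrable $w'\ge w$ belongs to $\cW$.
\end{lem}

\begin{lem}\label{lem:exp}
If $w\geq0$ and both $w$ and $1/w$ are integrable on $[-2,2]$, then $w\in\cW$.
\end{lem}

Let $w_*=w_0/2$, and let $\cL$ be the set of measurable $u:[0,\pi]\to[0,\infty]$ with $e^{-u}w_*\in\cW$. The two lemmas and patching give the following properties.
\begin{itemize}
\item[(L1)] If $0\le v\le\max(u,u')$ with $u,u'\in\cL$ and $v$ measurable, then $v\in\cL$.
\item[(L2)] If $h\ge0$ and $e^h\in L^1(d\theta)$, then $h\in\cL$.
\item[(L3)] An integrable $w\geq 0$ belongs to $\cW$ if and only if $\log_+(w_*/w)\in\cL$.
\end{itemize}

\subsection{Words and sparse concatenations}

A \emph{word} is a two-sided Jacobi matrix $B$ which differs from the free matrix $J_0$ in finitely many entries. By Lemma \ref{lem:exp}, $\SC\in\cG$. Hence the values of $f_o$ and $f_e$ at the free coefficients add up to zero. Subtracting them does not affect \eqref{C}, so we assume that both vanish. For a word we set
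\[\ff(B)=\sum_{k\in\Z}f_k(c_k,\dots,c_{k+r}),\qquad \ff^*(B)=\sup_N\Big|\sum_{k\le N}f_k(c_k,\dots,c_{k+r})\Big| .\]

A sequence of words is \emph{null} if $\|B_k-J_0\|\to0$. To \emph{concatenate} it, we start from the Jacobi matrix of the arcsine law and insert translates of the non-free parts of $B_1,B_2,\dots$ in this order, separated by free gaps longer than $r$. The resulting measure lies in $\cS$ by Weyl's theorem. It satisfies \eqref{C} if and only if
\begin{equation}\label{adm}
\sup_k\ff^*(B_k)<\infty\quad\text{and}\quad\sup_n\Big|\sum_{k\le n}\ff(B_k)\Big|<\infty .
\end{equation}
A null sequence with \eqref{adm} is called \emph{admissible}. This property does not involve the gaps.

Suppose that two words $B^1,B^2$ agree on the sites $|n|\le r+1$. Let $B^{ij}$ be equal to $B^i$ for $n\le0$ and to $B^j$ for $n>0$. Then
\[\ff(B^{12})+\ff(B^{21})=\ff(B^1)+\ff(B^2),\qquad \ff^*(B^{ij})\le2\ff^*(B^1)+2\ff^*(B^2).\]
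So a sequence made of such pairs stays admissible when each pair is replaced by $B^{12},B^{21}$. We call this an \emph{exchange}.

On a free stretch, a real solution of the eigenvalue equation at $2\cos\theta$ has the form $\operatorname{Re}(Yz^n)$. Crossing a word changes $Y$ into $\fa Y+\fb\overline Y$. The functions $\fa,\fb$ are continuous on $(0,\pi)$ and are $O(1/\sin\theta)$, and conservation of the Wronskian gives $|\fa|^2-|\fb|^2=1$. We set
\[\ell_B=\log|\fa|^2=\log(1+|\fb|^2).\]

\begin{lem}\label{lem:sparse}
Let $(B_k)$ be a null sequence and let $0<M_k<\infty$. If each gap is large enough in terms of the preceding ones, then the density $w$ of the concatenation satisfies
\[\frac12\sum_k\min(\ell_{B_k},M_k)-2h\ \le\ \log\frac{w_0}{w}\ \le\ 3\sum_k\ell_{B_k}+\frac h2\qquad\text{a.e.},\]
for some $h\ge0$ with $e^h\in L^1(d\theta)$.
\end{lem}

A finitely supported real sequence $(\alpha_j)_{j\in\Z}$ with $|\alpha_j|<1$ defines a word $B(\alpha)$ through \eqref{ger}. We call it a \emph{Verblunsky word}. A concatenation of Verblunsky words with large gaps has no outliers, and each $\ell_{B(\alpha)}$ is bounded.

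\subsection{Randomization and test words}

The next lemma is proved with Gaussian random coefficients. Let $\cP$ be the cone of nonnegative cosine polynomials of degree at most $r+2$.

\begin{lem}\label{lem:gauss}
Let $L,L'\ge0$ be continuous on $[0,\pi]$, with $\int QL\,d\theta=\int QL'\,d\theta$ for all $Q\in\cP$, and let $\delta>0$. There are an integer $\nu$ and two finite lists $\cA,\cA'$ of Verblunsky words, all within distance $\delta$ of $J_0$, such that
\begin{gather*}
\sum_{\cA}\ff(B)=\sum_{\cA'}\ff(B),\qquad \sum_{\cA}\ff^*(B)+\sum_{\cA'}\ff^*(B)\le1,\\
\Big\|\nu\sum_{\cA}\ell_B-L\Big\|_\infty\le\delta,\qquad\Big\|\nu\sum_{\cA'}\ell_B-L'\Big\|_\infty\le\delta .
\end{gather*}
\end{lem}

Three explicit families will test the edge $x=2$. The constants $c,C>0$ below do not depend on $\kappa$, $N$, $t$ or $T$.

\begin{lem}\label{lem:bump}
Fix an integer $q\geq1$. For small $\kappa>0$ there are Verblunsky words $B^1,B^2$ which agree for $|n|\le r+1$ and satisfy
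\[\|B^i-J_0\|\le C\kappa,\qquad \ell_{B^i}(\theta)\le C\min\big(1,(\kappa/\theta)^{2q}\big).\]
Moreover, $\langle\xi,B^{12}\xi\rangle\ge2+c\kappa^2$ for some finitely supported unit vector $\xi$.
\end{lem}

\begin{lem}\label{lem:sol}
For small $\kappa>0$ and large $N$ there are words $B_N^1,B_N^2$ which agree for $|n|\le r+1$ and have the following properties.
\begin{itemize}
\item[(a)] $\sup_N\|B^i_N-J_0\|\to0$ as $\kappa\to0$.
\item[(b)] $\int_0^\pi\ell_{B^i_N}\sin\theta\,d\theta\to0$ as $N\to\infty$.
\item[(c)] $B_N^i$ has at most $C$ outliers. They lie in $[-2-\varepsilon_N,2+C\kappa^2]$, where $\varepsilon_N\to0$.
\item[(d)] $\ell_{B_N^{21}}\ge c$ on $[\kappa,2\kappa]$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:plateau}
Let $B_{t,T}=B(\alpha)$, where $\alpha_j=t\in(0,1/2)$ on $2T$ consecutive indices and $\alpha_j=0$ elsewhere. Define $\gamma_t\ge0$ by $(1-t^2)\sinh^2\gamma_t(\theta)=(t^2-\sin^2(\theta/2))_+$. Then $\int_0^\pi|\ell_{B_{t,T}}-4T\gamma_t|\,d\theta\le Ct$.
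\end{lem}

\section{Proof of the main results}\label{sec:main}

\subsection{The weight}

\begin{prop}\label{prop:weight}
There is $P\in\cP$ such that $\cL=\{u\ge0:\int Pu\,d\theta<\infty\}$. Consequently, an integrable $w\geq0$ belongs to $\cW$ if and only if $\int P\log w\,d\theta>-\infty$.
\end{prop}

\noindent\textbf{Proof. Step 1: moving mass.} Let $L_k,L_k'\geq0$, $k\geq1$, be continuous, with $\int QL_k=\int QL_k'$ for all $Q\in\cP$. Put $L=\sum L_k$ and $L'=\sum L_k'$. We claim that
\begin{equation}\label{move}
L\in\cL\ \Longrightarrow\ tL'\in\cL\quad\text{for every }t>0 .
\end{equation}
Apply Lemma \ref{lem:gauss} to $L_k/6$ and $L_k'/6$ with $\delta=2^{-k}$. Form a null sequence by running $\nu_1$ times through $\cA_1$, then $\nu_2$ times through $\cA_2$, and so on. By Lemma \ref{lem:sparse}, a concatenation satisfies
\[\log(w_0/w)\le L/2+3+h/2\le\max(L,h+6).\]
It has no outliers, so it lies in $\cG$ by (L1)--(L3). Hence the sequence is admissible.

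Now fix an integer $M\geq1$, and replace each run through $\cA_k$ by $M$ runs through $\cA_k'$. The partial sums in \eqref{adm} are multiplied by $M$, up to a bounded error, so the new sequence is admissible. Let $w'$ be the density of a concatenation with large gaps. Then $v=\log_+(w_*/w')\in\cL$. The lower bound in Lemma \ref{lem:sparse}, with $M_k$ so large that the truncation has no effect, gives
\[ML'/12\le v+1+M/2+2h\le3\max(v,h+M).\]
Thus $ML'/36\in\cL$, which proves \eqref{move}.

\smallskip\noindent\textbf{Step 2: lower semicontinuous functions.} The nonnegative lower semicontinuous functions are the countable sums of nonnegative continuous functions. Let $\cL_0$ be the set of those that lie in $\cL$. By \eqref{move} with $L_k'=L_k$, and by (L1) and (L2), $\cL_0$ is a convex cone containing the constants.

For $L\in\cL_0$ put $\cP(L)=\{Q\in\cP:\int QL<\infty\}$. This cone is the intersection of $\cP$ with its own linear span, and $\cP(L+L')=\cP(L)\cap\cP(L')$. Fix $L\in\cL_0$ for which the span has minimal dimension. Then $\cP(L)\subset\cP(L')$ for all $L'\in\cL_0$. Take $P$ in the relative interior of $\cP(L)$. Then $\int PL'<\infty$ for all $L'\in\cL_0$, and there is $C_0$ with
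\begin{equation}\label{dom}
Q\le C_0P\quad\text{for all }Q\in\cP(L)\text{ with }\textstyle\int Q\,d\theta=1 .
\end{equation}

Conversely, let $L'\ge0$ be lower semicontinuous with $\int PL'<\infty$. By grouping terms, we write $L'=\sum_{k\geq1} L_k'$ with continuous $L'_k\geq0$ and $\int PL_k'\le C_14^{-k}$. We also write $L=\sum_j L_j$ with continuous $L_j\ge0$, and we put $C_2=C_0C_1+1$. Given $N_k$, we claim that there is $N_{k+1}>N_k$ such that
\[\widetilde L_k=C_22^{-k}+\sum_{N_k<j\le N_{k+1}}L_j\quad\text{satisfies}\quad\int Q\widetilde L_k>\int QL_k'\]
for all $Q\in\cP$ with $\int Q=1$. For $Q\in\cP(L)$ this holds for every $N_{k+1}$, by \eqref{dom}. For any other $Q$ it holds for large $N_{k+1}$, because $\int QL=\infty$. The inequality is an open condition on $Q$, and the normalized $Q$ form a compact set. This proves the claim.

The functional $Q\mapsto\int Q(\widetilde L_k-L'_k)$ thus lies in the interior of the cone dual to $\cP$. The functionals $Q\mapsto\int QR$ with continuous $R\ge0$ form a dense convex subset of that cone, so they contain its interior. Hence there is a continuous $R_k\ge0$ with $\int Q\widetilde L_k=\int Q(L_k'+R_k)$ for all $Q\in\cP$. Since $\sum\widetilde L_k\le L+C_2\in\cL$, we obtain $L'\in\cL$ from \eqref{move} and (L1).

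\smallskip\noindent\textbf{Step 3: measurable functions.} If $\int Pu<\infty$, the Vitali--Carath\'eodory theorem gives a lower semicontinuous $L'\ge u$ with $\int PL'<\infty$. So $u\in\cL$.

Conversely, let $u\in\cL$. For $k\ge1$ we have $\Phi(e^{-k}w_*)<\infty$ by (L2). So we can choose an open set $O_k\supset\{u\ge k\}$ such that $D_k=O_k\setminus\{u\ge k\}$ has measure at most $2^{-k}$ and contributes at most $2^{-k}$ to $\Phi(e^{-k}w_*)$. The function $L'=\sup_kk\mathbf 1_{O_k}$ is lower semicontinuous, and $u\le L'+1$. Almost every $\theta$ lies in finitely many $D_k$. At such a point, $\max(u,L')$ equals either $u$ or an integer $k$ with $\theta\in D_k$. Therefore
\[\Phi\big(e^{-\max(u,L')}w_*\big)\le\Phi(e^{-u}w_*)+1 .\]
Thus $L'\in\cL_0$ and $\int Pu<\infty$. The last assertion of the proposition follows from (L3). \qed

\medskip
For a word $B$, put $S(B)=\int P\ell_B\,d\theta$, and let $\tr G(B)$ be the sum of $G$ over its outliers. We obtain three tests for a null sequence $(B_k)$.
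\begin{itemize}
\item[(T1)] If it is admissible, then $\sum S(B_k)<\infty$.
\item[(T2)] If it consists of Verblunsky words and $\sum S(B_k)<\infty$, then it is admissible.
\item[(T3)] If $G(\lambda)\to0$ as $|\lambda|\downarrow2$ and $\sum(S(B_k)+\tr G(B_k))<\infty$, then it is admissible.
\end{itemize}
To see this, choose $M_k$ with $\int P\min(\ell_{B_k},M_k)\ge S(B_k)/2$. By Lemma \ref{lem:sparse} and Proposition \ref{prop:weight}, a concatenation with large gaps has $\Phi(w)<\infty$ if and only if $\sum S(B_k)<\infty$. This gives (T1) and (T2).

For (T3), let $J^{(n)}$ be the concatenation of the first $n$ words, and let the next gap tend to infinity. The number of outliers of $J^{(n+1)}$ stays bounded, by a rank bound. Away from $[-2,2]$ they converge to the outliers of $J^{(n)}$ and of $B_{n+1}$, because the free Green function decays exponentially. So for large gaps,
\[\tr G(J^{(n+1)})\le\tr G(J^{(n)})+\tr G(B_{n+1})+2^{-n}.\]
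As $J^{(n)}$ converges in norm, the full concatenation satisfies \eqref{M}.

\subsection{Proof of Theorem \ref{thm:line}}

We use the following remark. Let $g_1,g_2\ge0$ be functions of $\kappa>0$ with $g_1(\kappa)\to0$ as $\kappa\to0$. Suppose that $\sum g_1(\kappa_k)<\infty$ implies $\sum g_2(\kappa_k)<\infty$ whenever $\kappa_k\to0$. Then $g_2\le Cg_1$ near $0$. Otherwise we could choose $\kappa_j\to0$ with $g_1(\kappa_j)\le2^{-j}$ and $g_2(\kappa_j)>2^jg_1(\kappa_j)$, and repeat each $\kappa_j$ exactly $\lceil1/g_2(\kappa_j)\rceil$ times.

The reflection $x\mapsto-x$ maps gems to gems, so each argument at the edge $2$ also applies at $-2$. If $P\ne0$, we define the integer $\omega\ge0$ by $P(\theta)\asymp\theta^{2\omega}$ as $\theta\to0$.

\smallskip\noindent\textbf{Step 1: upper bound for $G$.} Let $P\neq0$. The words of Lemma \ref{lem:bump}, with $q=\omega+1$, satisfy $S(B^i)\le C\kappa^{2\omega+1}$. If $\sum\kappa_k^{2\omega+1}<\infty$, the sequence of these pairs is admissible by (T2), and it remains so after exchange. Concatenate the exchanged words with gaps so large that the translates of the vectors $\xi_k$ have mutually non-adjacent supports. By the min-max principle, the $j$-th largest outlier is at least the $j$-th largest of the numbers $2+c\kappa_k^2$. Since \eqref{M} holds and $G$ is monotone, $\sum G(2+c\kappa_k^2)<\infty$. By the remark,
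\begin{equation}\label{upper}
G(\lambda)\le C(\lambda-2)^{\omega+1/2}\qquad\text{as }\lambda\downarrow2 .
\end{equation}
If $P=0$, the same argument applies to every sequence $\kappa_k\to0$. Then $G$ vanishes near both edges and $\cG=\cS=\cG_0$. From now on $P\ne0$.

\smallskip\noindent\textbf{Step 2: $P$ vanishes at the edges.} Put $n=r+1$. Let $B_\varepsilon$ be the word whose only non-free entries are $b_0=\varepsilon$ and $b_n=-\varepsilon$. Its perturbation determinant at the point $z+z^{-1}$, for $|z|\le1$, is
\[D(z)=1-\varepsilon^2\frac{1-z^{2n}}{(z-z^{-1})^2},\qquad\text{so that}\qquad|D(z)-1|\le\frac{n\varepsilon^2}{|1-z^2|}.\]
On the circle $\ell_{B_\varepsilon}=\log|D|^2$, which gives $S(B_\varepsilon)=O(\varepsilon^2\log(1/\varepsilon))$. There are at most two outliers. They correspond to zeros of $D$, so they lie within $O(\varepsilon^4)$ of the band. By \eqref{upper} and its reflection, $\tr G(B_\varepsilon)=O(\varepsilon^2)$.

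By (T3), the sequence $(B_{1/k})$ is admissible. It remains so when each word is split into two words with a single non-free entry. Each of these has $\ell=\log(1+\varepsilon^2/(4\sin^2\theta))$, and hence $S\ge c(P(0)+P(\pi))\varepsilon$. Since $\sum1/k=\infty$, (T1) forces $P(0)=P(\pi)=0$.

Thus $P=(4-x^2)A(x)$ for a polynomial $A\ge0$ on $[-2,2]$ of degree at most $r$. Note that $P\,d\theta=A\sqrt{4-x^2}\,dx$ and that $A$ vanishes at $2$ to order $\omega-1$.

\smallskip\noindent\textbf{Step 3: lower bound for $G$.} Suppose that $\kappa_k\to0$ and $\sum G(2+C\kappa_k^2)<\infty$, with $C$ from Lemma \ref{lem:sol}. For each $k$, take the pair of that lemma with $N$ so large that
\[S(B^i_N)+\tr G(B_N^i)\le C\,G(2+C\kappa_k^2)+2^{-k},\qquad i=1,2 .\]
This is possible by (b), (c) and Steps 1 and 2. The sequence of pairs is null by (a) and admissible by (T3). It remains admissible after exchange. By (d) we have $S(B_N^{21})\ge c\kappa_k^{2\omega+1}$, so (T1) gives $\sum\kappa_k^{2\omega+1}<\infty$. The remark now yields the reverse of \eqref{upper}. Therefore
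\begin{equation}\label{Gasymp}
G(\lambda)\asymp|A(\lambda)|\,(\lambda^2-4)^{3/2}\qquad\text{as }|\lambda|\downarrow2 .
\end{equation}
Outliers accumulate only at $\pm2$. So \eqref{Gasymp} and Proposition \ref{prop:weight} show that $\cG=\cG_A$. \qed

\subsection{Proof of Theorem \ref{thm:smooth}}

Let $\cG=\cG_A\neq\cS$ be a smooth gem. Let $\phi(s)$ be the value of $f_o+f_e$ at the constant coefficients $a_n=1+s$, $b_n=2s$. It is smooth, and $\phi(0)=0$. By \eqref{ger}, the word $B_{t,T}$ of Lemma \ref{lem:plateau} has these coefficients with $s=-t^2$ on a stretch of length $T+O(1)$. Hence, as $t\to0$ and uniformly in $T$,
\[\ff(B_{t,T})=T\phi(-t^2)+o(1),\quad \ff^*(B_{t,T})\le T|\phi(-t^2)|+o(1),\quad S(B_{t,T})=T\Gamma(t)+o(1),\]
where $\Gamma(t)=4\int P\gamma_t\,d\theta\asymp t^{2\omega+2}$. If $t_k$ decreases so fast that the errors are summable, (T1) and (T2) show that for all positive integers $T_k$,
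\begin{equation}\label{plat}
\sup_n\Big|\sum_{k\le n}T_k\phi(-t_k^2)\Big|<\infty\iff\sum_kT_kt_k^{2\omega+2}<\infty .
\end{equation}

It follows that $|\phi(-t^2)|\asymp t^{2\omega+2}$. Indeed, suppose that the ratio $|\phi(-t^2)|/t^{2\omega+2}$ tends to $0$ along a sequence. A sparse subsequence with $T_k=\lceil t_k^{-2\omega-2}\rceil$ then contradicts \eqref{plat}. If the ratio tends to $\infty$, take a sparse subsequence on which $\phi$ has constant sign, and $T_k=\lceil1/|\phi(-t_k^2)|\rceil$. So $\phi$ has a zero of exact order $\omega+1$ at $0$.

Suppose that $\omega+1$ is odd, so that $\phi$ changes sign. Let $B'_{t,T}$ be the word with $a_n=1+t^2$, $b_n=2t^2$ on $T$ consecutive sites. Take $T_k=\lceil1/|\phi(-t_k^2)|\rceil$ and $T_k'=\lceil1/|\phi(t_k^2)|\rceil$, with $t_k$ decreasing fast. The sequence that alternates between $B_{t_k,T_k}$ and $B'_{t_k,T'_k}$ is admissible, because the values of $\ff$ cancel in pairs up to summable errors. But $S(B_{t_k,T_k})\ge c$, which contradicts (T1).

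Thus $A$ vanishes to even order at $2$, and likewise at $-2$. Its zeros in $(-2,2)$ have even order because $A\ge0$ there. Removing the factors of $A$ without zeros in $[-2,2]$ does not change $\cG_A$. So we may assume that $A\ge0$ on $\R$ and $\int A\,d\SC=1$, and then $\cG_A=\{\mathcal I_V<\infty\}$.

Conversely, take such an $A$. Apply \eqref{sumrule} to $\mu$ and to $\SC\in\cG_A$. It shows that $T_N(\mu)-T_N(\SC)$ is bounded if and only if $\mu\in\cG_A$. Up to a bounded error, this difference is the $N$-th partial sum of $V(J)_{nn}-V(J_0)_{00}-2\log a_n$, where $J$ is the Jacobi matrix of $\mu$. For large $n$, the summand is a fixed smooth function of boundedly many consecutive coefficients. So $\cG_A$ is a smooth gem. \qed

\subsection{Proof of Theorem \ref{thm:circle}}

The listed sets are gems by the result of \cite{BSZ} quoted in Section \ref{sec:def}. For the converse, we follow the proof of Proposition \ref{prop:weight}. Densities are now taken with respect to $d\theta/2\pi$, and $w_0=1$. A word is a finitely supported complex sequence, $\fa$ and $\fb$ are defined by \eqref{szego}, and $\cP$ is the cone of nonnegative trigonometric polynomials of degree at most $r$.

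The proof of Lemma \ref{lem:up} is unchanged. In the proof of Lemma \ref{lem:sparse} we use Schur functions as the $s_n$. In the proof of Lemma \ref{lem:gauss} we use circular complex Gaussian vectors and blocks of length $r+1$. Only Lemma \ref{lem:exp} needs a new argument.

Changing $\alpha_0$ shows that $\cG$ contains two distinct measures. The minimum $v$ of their densities lies in $\cW$ and has mass less than $1$. Let $w$ and $1/w$ be integrable. For small $\delta$, Lemma \ref{lem:up} gives a measure in $\cG$ with density $g=v+\delta/w$. Its Schur function $s$ satisfies
\[g=\frac{1-|s|^2}{|1-zs|^2},\qquad 1-|s|^2\le2|1-zs| ,\]
and therefore $1-|s|^2\le4/g$. Putting a coefficient $\gamma$ in front of the sequence gives a measure in $\cG$ with density
\[g_\gamma=\frac{(1-|\gamma|^2)(1-|s|^2)}{|D_\gamma|^2},\qquad D_\gamma=1-z^2s+z(\bar\gamma s-\gamma).\]
For $0<t<1$ we have $|D_t-D_{-t}|=2t|s-1|$ and $|D_{it}-D_{-it}|=2t|s+1|$. So at each point one of these four numbers has modulus at least $t$. The minimum of the four densities is thus at most $4(1-t^2)w/(t^2\delta)$, and it lies in $\cW$ by patching. Taking $t$ close to $1$ and using Lemma \ref{lem:up} gives $w\in\cW$. \qed

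\subsection{Proof of Theorem \ref{thm:matrix}}

Let $\cW_p$ be the set of $p$-tuples of integrable nonnegative functions with $\Phi(\operatorname{diag}(w_1,\dots,w_p))<\infty$. It is stable under permutations and patching. Call a tuple \emph{light} if each entry has mass less than $1$.

Put the blocks $\mathbf 0$ and $a\mathbf 1$ in front of the coefficients of a member of $\cG$. As in the proof of Lemma \ref{lem:exp}, the mass of $[-2,2]$ tends to zero as $a\to\infty$. The eigenvalues of the new density therefore form a light tuple in $\cW_p$. The proofs of Lemmas \ref{lem:up} and \ref{lem:exp} now apply to diagonal measures, in all $p$ entries at once. Thus $\cW_p$ contains every integrable tuple that dominates a light member, and every tuple with all $w_i^{\pm1}$ integrable.

The scalar measures $\mu$ with $\operatorname{diag}(\mu,\SC,\dots,\SC)\in\cG$ form a scalar gem of range $r$. By the symmetry of $F$, we get the same set when $\mu$ is put in another position. Let $P$ and $A$ belong to this gem. The proof of Theorem \ref{thm:line} gives \eqref{Gasymp}, or $G=0$ near the edges if $A=0$. It remains to show, for an integrable $W$ with eigenvalues $w_1\le\dots\le w_p$, that $\Phi(W)<\infty$ if and only if $\int P\log w_1\,d\theta>-\infty$. The latter is equivalent to $\int P\log\det W\,d\theta>-\infty$.

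Suppose that $\Phi(W)<\infty$. Split $[-2,2]$ into finitely many sets $E$ on which $w_p$ has small mass. For each $E$, patching gives a light tuple in $\cW_p$ whose first entry equals $w_1$ on $E$. Add $\delta/\sigma$ to the other entries, with $\delta$ small, and complete each entry to a probability measure by a singular part. Then put $\mathbf 0$ and $a\mathbf 1$ in front, with $a$ large. By \eqref{prepend} below, the new tuple is light, and its entries other than the first are at most $\sigma$. We raise them to $\sigma$. The first entry $w_1'$ then satisfies $\int P\log w_1'\,d\theta>-\infty$.

On $E$ we have $w_1'=a^2w_1/|x+a^2m(x+i0)|^2$, where $m$ is a Stieltjes transform. The logarithm of the modulus of a nonzero Herglotz function is locally integrable on $\R$, and $P\,d\theta\le C\,dx$. Hence $\int_EP\log w_1\,d\theta>-\infty$ for each $E$.

Conversely, suppose that $\int P\log w_1\,d\theta>-\infty$. Choose a lower semicontinuous $L\ge\log_+(w_*/w_1)$ with $\int PL<\infty$. Lemma \ref{lem:gauss} gives a null sequence of Verblunsky words with $8L-1\le\sum\ell_{B_k}\le8L+1$. By (T2) it is admissible in each of the $p$ positions. Insert $B_1$ in the first position, then in the second, and so on, and continue with $B_2$, always after a large gap. The partial sums in \eqref{C} are sums of $p$ bounded sequences, so the resulting diagonal measure lies in $\cG$.

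By Lemma \ref{lem:sparse}, its densities $v_i$ satisfy $\log(w_0/v_i)\ge4L-2h$, for one function $h\ge1$ with $e^h\in L^1(d\theta)$. On the set $\{L\ge h\}$ this gives $v_i\le w_*e^{-L}$. On the complement we patch with $w_*e^{-h}$ in every entry. We obtain a light tuple in $\cW_p$ whose entries are at most $w_*e^{-L}\le w_1$. Hence $\Phi(W)<\infty$. \qed

\section{Proof of the technical lemmas}\label{sec:tech}

\subsection{Proof of Lemma \ref{lem:up}}

Put $\tau=1-\int w\,dx$. Let $X$ be the set of probability measures on $[-2,2]$ with infinite support, with the weak topology. Both $X$ and the set of singular probability measures are dense $G_\delta$ subsets of the compact space of all probability measures, as in \cite{Sim95}. For $\nu\in X$, let $\Sigma(\nu)$ be the supremum in \eqref{C} for the measure $w\,dx+\tau\nu$.

Each Jacobi coefficient is continuous on $X$, so $\Sigma$ is lower semicontinuous. It is finite at every singular $\nu$, because \eqref{M} holds there. By Baire's theorem, one of the closed sets $\{\Sigma\le n\}$ contains a nonempty open subset of $X$. This subset contains a singular measure $\nu_0$. For some $\delta>0$ it also contains
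\[\Big(1-\tau^{-1}\int g\,dx\Big)\nu_0+\tau^{-1}g\,dx\qquad\text{for all }g\ge0\text{ with }\int g\,dx\le\delta .\]
Hence $w+g\in\cW$ for all such $g$. For a general $w'\geq w$, split $[-2,2]$ into finitely many sets on which $w'-w$ has mass at most $\delta$, and patch. \qed

\subsection{Proof of Lemma \ref{lem:exp}}

Let $\mu\in\cG$ have density $g$ and Stieltjes transform $m(x)=\int(t-x)^{-1}d\mu(t)$. Put the entries $0,a$ in front of its coefficients. This preserves \eqref{C}, so the new measure $\mu_a$ is in $\cG$. Its Stieltjes transform is $-1/(x+a^2m)$, so its density is
\begin{equation}\label{prepend}
g_a=\frac{a^2g}{|x+a^2m(x+i0)|^2}\le\frac1{\pi^2a^2g}.
\end{equation}
The new Jacobi matrix satisfies $\|(J^2-a^2)e_1\|=O(a)$. By Chebyshev's inequality, $\mu_a([-2,2])\to0$ as $a\to\infty$. Since $\cG$ is nonempty, some $v\in\cW$ has mass less than $1$.

Let $w$ be as in the lemma. For small $\delta$, the function $g=v+\delta/w$ has mass less than $1$, and it lies in $\cW$ by Lemma \ref{lem:up}. So it is the density of a measure in $\cG$. By \eqref{prepend}, for large $a$ the density $g_a\in\cW$ has mass less than $1$ and satisfies $g_a\le w$. Lemma \ref{lem:up} gives $w\in\cW$. \qed

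\subsection{Proof of Lemma \ref{lem:sparse}}

Consider an eventually free Jacobi matrix whose orthonormal polynomials equal $\operatorname{Re}(Yz^n)$ for large $n$. Its density is $1/(\pi|Y|^2\sin\theta)$. Appending a word translated by $N$ therefore divides the density by
\begin{equation}\label{X}
X=\big|\fa+\fb\,(\overline Y/Y)\,e^{-i\vartheta}\big|^2,\qquad\vartheta=2N\theta .
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over $\vartheta$ for fixed $\theta$, and put $\varrho^2=|\fb/\fa|^2=1-e^{-\ell}$. Then $X\le4e^\ell$ and $\langle\log X\rangle=\ell$. Moreover,
\begin{align*}
\langle X^2\rangle&=1+6|\fb|^2+6|\fb|^4\le e^{6\ell},\\
\langle X^{-1/2}\rangle&=e^{-\ell/2}\sum_{n\ge0}\Big(\frac{(1/2)_n}{n!}\Big)^2\varrho^{2n}\le e^{-\ell/2}\sum_{n\ge0}\frac{(1/4)_n}{n!}\varrho^{2n}=e^{-\ell/4}.
\end{align*}
The last inequality follows from $(n+\frac12)^2\le(n+\frac14)(n+1)$.

Let $w^{(n)}$ be the density after $n$ words, and put
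\[u_n=\log\frac{w_0}{w^{(n)}},\qquad L_n=\sum_{k\le n}\ell_{B_k},\qquad L_n'=\sum_{k\le n}\min(\ell_{B_k},M_k).\]
Consider the integrals
\[I_n=\int_0^\pi e^{2u_n-6L_n}\,d\theta,\qquad I_n'=\int_0^\pi e^{L_n'/4-u_n/2}\,d\theta,\qquad I_0=I_0'=\pi .\]
Let the $(n+1)$-th gap tend to infinity. By the Riemann--Lebesgue lemma, on compact subsets of $(0,\pi)$ we may replace a continuous function of $(\theta,\vartheta)$ by its mean over $\vartheta$. The contributions near $0$ and $\pi$ are uniformly small. For $I_{n+1}$ this holds because $X^2e^{-6\ell}\le16$. For $I'_{n+1}$ it follows from the Cauchy--Schwarz inequality, since $L'_{n+1}$ is bounded and $\int e^{-u_{n+1}}d\theta\le\pi$. Hence $\limsup I_{n+1}\le I_n$ and $\limsup I_{n+1}'\le I_n'$. For large gaps, all $I_n$ and $I'_n$ are at most $2\pi$.

We also need $w^{(n)}\to w$ in measure, a fact close to results of Khrushchev \cite{Khr}. Let $m_n$ and $m$ be the Stieltjes transforms. Regard $s_n=(m_n-i)/(m_n+i)$ and $s=(m-i)/(m+i)$ as elements of the unit ball of $H^2$ of the disc, by a conformal map. Then $s_n\to s$ weakly. The two measures have uniformly bounded supports, and they share as many moments as we like if the $(n+1)$-th gap is large, whatever the later gaps are. So we can ensure that $|\langle s-s_n,s_n\rangle_{H^2}|\le1/n$. Then
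\[\|s-s_n\|^2=\langle s-s_n,s\rangle_{H^2}-\langle s-s_n,s_n\rangle_{H^2}\to0 .\]
Since $s\ne1$ a.e., we get $w^{(n)}\to w$ a.e.\ along a subsequence.

Let $H$ and $H'$ be the lower limits of the two integrands along this subsequence. They are integrable by Fatou's lemma. Both inequalities of the lemma hold with $h=\log(1+H+H')$. \qed

\subsection{Proof of Lemma \ref{lem:gauss}}

By \eqref{szego}, a sequence $\alpha$ acts on $\varphi^*$ by a map of the form $Y\mapsto\fa Y+\fb\overline Y$, with $|\fa|^2-|\fb|^2=1$. Since $w=w_0/|\varphi^*|^2$, this is a second description of the factor \eqref{X}. In both descriptions, $\log X$ converges weakly to $\log(1+|\fb|^2)$ as $N\to\infty$. So the two moduli $|\fb|$ agree. Expanding the product in \eqref{szego} gives
\begin{equation}\label{series}
|\fb|=\Big(\prod_j\rho_j^{-1}\Big)\Big|\sum_{k\text{ odd}}\ \sum_{j_1>\dots>j_k}\alpha_{j_1}\cdots\alpha_{j_k}\,z^{j_1-j_2+\dots+j_k}\Big| .
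\end{equation}
In particular, with $\widehat\alpha=\sum\alpha_jz^j$, we have $\ell_{B(\varepsilon\alpha)}=\varepsilon^2|\widehat\alpha|^2+O(\varepsilon^4)$ uniformly in $\theta$.

Let $\alpha$ be a centered Gaussian vector indexed by $1,\dots,N$ and extended by zero, with
\[\mathbb E\,\alpha_i\alpha_j=\frac1{\pi N}\int_0^\pi L(\theta)\cos((i-j)\theta)\,d\theta .\]
Define $\alpha'$ in the same way from $L'$. Then $\mathbb E|\widehat\alpha|^2$ is a Fej\'er mean of $L$, so it is uniformly close to $L$ for large $N$. The same holds for $\alpha'$ and $L'$. The two covariances agree for $|i-j|\le r+2$. Hence the restrictions of $\alpha$ and $\alpha'$ to any $r+3$ consecutive indices have the same law.

Round all coordinates by one function with finitely many values, changing the second moments only slightly. The equality of laws persists. It is now a system of linear equations with integer coefficients in finitely many probabilities. So we can perturb these probabilities to rational ones while keeping it.

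We obtain two lists of $n$ vectors each. On any $r+3$ consecutive indices they show the same blocks with the same multiplicities. The averages of $|\widehat\alpha|^2$ over the two lists are within $\delta/2$ of $L$ and $L'$.

Let $\cA$ and $\cA'$ consist of the words $B(\varepsilon\alpha)$, with $\alpha$ in the respective list and $\varepsilon^2=1/(n\nu)$. By \eqref{ger}, the block $(c_k,\dots,c_{k+r})$ depends on $r+3$ consecutive $\alpha_j$. So the two sums of $\ff$ are equal. The other assertions hold for large $\nu$, by \eqref{series} and the continuity of $f_o$ and $f_e$. \qed

\subsection{Proof of Lemma \ref{lem:bump}}

Let $\chi$ be smooth, with $0\le\chi\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\alpha_j=\kappa\chi(\kappa j)$, $B^1=B(\alpha)$ and $B^2=B(-\alpha)$. By \eqref{ger}, both words have $a_n=1-\kappa^2$ and $b_n=-2\kappa^2$ near $n=0$.

Shifting all indices in \eqref{series} by one multiplies each monomial by $z$. So multiplying the sum by $(1-z)^q$ amounts to taking the $q$-th difference of $\alpha_{j_1}\cdots\alpha_{j_k}$ along the diagonal. This difference is at most $\kappa^k(Ck\kappa)^q$, and it is nonzero for at most $(C/\kappa)^k/k!$ tuples. Summing over $k$ gives $|1-z|^q|\fb|\le C\kappa^q$. The same argument with $q=0$ gives $|\fb|\le C$. Since $\ell\le|\fb|^2$, the bound on $\ell_{B^i}$ follows.

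By \eqref{ger}, the equation $B(\alpha)\psi=2\psi$ has the positive solution given by
\[\psi_0=1,\qquad \psi_{n+1}/\psi_n=(1-\alpha_{2n-3})(1-\alpha_{2n-2})/a_n .\]
It is bounded uniformly in $\kappa$, because $\sum|\alpha_j|\le C$. Let $\psi$ now be the solution for $B^1$ on $n\le0$ and the solution for $B^2$ on $n\ge0$. Then $(B^{12}-2)\psi$ vanishes except at $0$, where it equals
\[(1-\kappa^2)\Big(\frac{1+\kappa}{1-\kappa}-\frac{1-\kappa}{1+\kappa}\Big)=4\kappa .\]
With $\eta_n=(1-|n|/R)_+$, summation by parts gives
\[\langle\eta\psi,(B^{12}-2)\eta\psi\rangle=4\kappa-\sum_na_n\psi_n\psi_{n+1}(\eta_{n+1}-\eta_n)^2\ge4\kappa-C/R .\]
Also $\|\eta\psi\|^2\le CR$. Take $R=C/\kappa$ and $\xi=\eta\psi/\|\eta\psi\|$. \qed

\subsection{Proof of Lemma \ref{lem:sol}}

In this proof $z$ is a complex variable. Let $q=2r+6$ and $t_j=1+j\kappa$ for $1\le j\le2q+1$. Define real numbers $e_j=O(\kappa^2)$ by
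\begin{equation}\label{pf}
\frac{\kappa^{2q+2}z^q}{\prod_j(t_j-z)}=\sum_j\frac{e_j}{t_j-z},
\end{equation}
and put
\[M_1(z)=z\Big(1+\sum_j\frac{\max(e_j,0)}{t_j-z}\Big),\qquad M_2(z)=z\Big(1+\sum_j\frac{\max(-e_j,0)}{t_j-z}\Big).\]
Let $M$ be one of these functions. It maps the upper half-plane into itself. Put
\[a_0^2=M'(0),\qquad m_+(z)=M(z)/a_0^2,\qquad m_-(z)=1/M(1/z).\]
The functions $m_\pm$ are real, map the upper half-disc into the upper half-plane, and equal $z+O(z^2)$ at $0$. So they have the form $\int(z+z^{-1}-t)^{-1}d\mu_\pm(t)$ with $\mu_\pm\in\cS$.

Let $B^i$ be the two-sided Jacobi matrix whose halves $n\ge1$ and $n\le0$ have the spectral measures $\mu_+$ and $\mu_-$ obtained from $M_i$, and are joined by $a_0$. The function \eqref{pf} vanishes to order at least $q$ at $0$ and at $\infty$. So the two matrices have the same $a_0$, and their measures $\mu_\pm$ have the same moments up to order $q-1$. Hence $B^1$ and $B^2$ agree for $|n|\le r+1$.

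\smallskip\noindent\textbf{Outliers.} The diagonal Green functions of $B^i$ at the sites $0$ and $1$ are, up to sign,
\[\frac1{M(1/z)-M(z)}\qquad\text{and}\qquad\frac{M(z)M(1/z)}{a_0^2\,(M(1/z)-M(z))}.\]
So each outlier comes from a solution of $M(1/z)=M(z)$ in $(-1,1)$, and the number of these is bounded in terms of $q$. There is none in $(-1,0)$, because $M$ is strictly increasing on $(-\infty,1]$. For $0<z\le1-C\kappa$, with $C$ large enough, we have
\[M(1/z)\ge(1-C'\kappa)/z>(1+C'\kappa)z\ge M(z)>0 ,\]
where $C'$ depends only on $q$. Thus the outliers of $B^i$ lie in $(2,2+C\kappa^2]$, after changing $C$. The same holds for the outliers of $\mu_-$, while $\mu_+$ has none.

\smallskip\noindent\textbf{Size and decay.} On the unit circle, $|M|=1+O(\kappa)$ and $1\le\im M/\sin\theta\le C$. Moreover $\im M/\sin\theta\to1$ as $\kappa\to0$ for each $\theta\in(0,\pi)$. So the measure side of the Killip--Simon sum rule for $\mu_\pm$ tends to zero. This gives $\|B^i-J_0\|\to0$ as $\kappa\to0$.

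The functions $m_\pm$ are rational, they have no poles on the unit circle, and $\im m_\pm/\sin\theta$ is bounded below there. For such functions, the Jacobi coefficients converge exponentially fast to the free ones (\cite{Ger,DS}, see also \cite[Theorem 3.8]{Koz}).

Let $B_N^i$ be obtained from $B^i$ by making the coefficients free for $|n|>N$. Then (a) holds. The word $B_N^i$ differs by an operator of bounded rank from the direct sum of a compression of $B^i$ and two free half-line matrices. It also converges to $B^i$ in norm. This proves (c).

\smallskip\noindent\textbf{Transmission.} Each site changes the amplitude $Y$ by a map which differs from the identity by $O((|a_{n-1}-1|+|a_n-1|+|b_n|)/\sin\theta)$. These perturbations are summable. Hence $\ell_{B_N^{ij}}$ converges to a function $\ell_{B^{ij}}$, locally uniformly on $(0,\pi)$, and it is $O(1/\sin\theta)$ uniformly in $N$. Here $B^{ii}=B^i$.

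The Weyl solutions of $B^{ij}$ at $+\infty$ and at $-\infty$ have the ratios $\psi_1/\psi_0=M_j/a_0$ and $\overline{M_i}/a_0$ on the circle. Their Wronskians give
\[\exp\ell_{B^{ij}}=\frac{|M_j-\overline{M_i}|^2}{4\,\im M_i\,\im M_j}=1+\frac{|M_i-M_j|^2}{4\,\im M_i\,\im M_j}.\]
For $i=j$ we get $\ell_{B^i}=0$, and (b) follows by dominated convergence. For $\theta\in[\kappa,2\kappa]$ we have $|t_j-z|\asymp\kappa$ for all $j$. Then $|M_1-M_2|\asymp\kappa$ by \eqref{pf}, and $\im M_i\asymp\kappa$. This proves (d). \qed

\subsection{Proof of Lemma \ref{lem:plateau}}

Substitute $\varphi_j^*=z^{j/2}Z_j$ in \eqref{szego}. Where $\alpha_j=t$, the pair $(Z_j,\overline{Z_j})$ is multiplied by a constant matrix of determinant one. Its trace is $2y$, with $y=\cos(\theta/2)/\sqrt{1-t^2}$, and its off-diagonal entries have modulus $t/\sqrt{1-t^2}$. Hence
\[|\fb|^2=\frac{t^2}{1-t^2}\,U_{2T-1}(y)^2,\]
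where $U_n$ is the Chebyshev polynomial of the second kind. Put $K=t^2/|t^2-\sin^2(\theta/2)|$. If $\sin(\theta/2)<t$, then $|\fb|^2=K\sinh^2(2T\gamma_t)$ and $K\ge1$. If $\sin(\theta/2)>t$, then $|\fb|^2\le K$. Therefore
\[-(\log4)\,\mathbf 1_{\{\sin(\theta/2)<t\}}\le\ell_{B_{t,T}}-4T\gamma_t\le\log(1+K).\]
The integrals of both bounds over $(0,\pi)$ are $O(t)$. \qed

\begin{thebibliography}{99}\small
\bibitem{BSZ} J. Breuer, B. Simon, O. Zeitouni. Large deviations and the Lukic conjecture. \emph{Duke Math. J.} 167 (2018).
\bibitem{DKS} D. Damanik, R. Killip, B. Simon. Perturbations of orthogonal polynomials with periodic recursion coefficients. \emph{Ann. of Math.} 171 (2010).
\bibitem{DS} D. Damanik, B. Simon. Jost functions and Jost solutions for Jacobi matrices, II. Decay and analyticity. \emph{Int. Math. Res. Not.} (2006).
\bibitem{DK} S. Denisov, S. Kupin. Asymptotics of the orthogonal polynomials for the Szeg\H o class with a polynomial weight. \emph{J. Approx. Theory} 139 (2006).
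\bibitem{GNR} F. Gamboa, J. Nagel, A. Rouault. Sum rules via large deviations. \emph{J. Funct. Anal.} 270 (2016).
\bibitem{GNRJac} F. Gamboa, J. Nagel, A. Rouault. Sum rules and large deviations for spectral matrix measures in the Jacobi ensemble. arXiv preprint (2018).
\bibitem{GNRpoly} F. Gamboa, J. Nagel, A. Rouault. Sum rules via large deviations: extension to polynomial potentials and the multi-cut regime. \emph{J. Funct. Anal.} 282 (2022). arXiv:2004.13566.
\bibitem{Ger} J. Geronimo. Scattering theory, orthogonal polynomials, and $q$-series. \emph{SIAM J. Math. Anal.} 25 (1994).
\bibitem{HMR} I. Hur, M. McBride, C. Remling. The Marchenko representation of reflectionless Jacobi and Schr\"odinger operators. \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{Khr} S. Khrushchev. Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$. \emph{J. Approx. Theory} 108 (2001).
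\bibitem{KS} R. Killip, B. Simon. Sum rules for Jacobi matrices and their applications to spectral theory. \emph{Ann. of Math.} 158 (2003).
\bibitem{KLS} A. Kiselev, Y. Last, B. Simon. Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators. \emph{Comm. Math. Phys.} 194 (1998).
\bibitem{Koz} R. Kozhan. Jost asymptotics for matrix orthogonal polynomials on the real line. \emph{Constr. Approx.} 36 (2012).
\bibitem{Kup} S. Kupin. On a spectral property of Jacobi matrices. \emph{Proc. Amer. Math. Soc.} 132 (2004).
\bibitem{LNS} A. Laptev, S. Naboko, O. Safronov. On new relations between spectral properties of Jacobi matrices and their coefficients. \emph{Comm. Math. Phys.} 241 (2003).
\bibitem{Luk} M. Lukic. On higher-order Szeg\H o theorems with a single critical point of arbitrary order. \emph{Constr. Approx.} 44 (2016).
\bibitem{NPVY} F. Nazarov, F. Peherstorfer, A. Volberg, P. Yuditskii. On generalized sum rules for Jacobi matrices. \emph{Int. Math. Res. Not.} (2005).
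\bibitem{Pea} D. Pearson. Singular continuous measures in scattering theory. \emph{Comm. Math. Phys.} 60 (1978).
\bibitem{Sim95} B. Simon. Operators with singular continuous spectrum, I. General operators. \emph{Ann. of Math.} 141 (1995).
\bibitem{OPUC} B. Simon. \emph{Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2. Amer. Math. Soc., 2005.
\bibitem{Sim11} B. Simon. \emph{Szeg\H o's Theorem and Its Descendants}. Princeton Univ. Press, 2011.
\bibitem{SZ} B. Simon, A. Zlato\v s. Higher-order Szeg\H o theorems with two singular points. \emph{J. Approx. Theory} 134 (2005).
\bibitem{Yan} J. Yan. A mixed-resonance counterexample to the Lukic conjecture. arXiv:2607.26419 (2026).
\bibitem{Yud} P. Yuditskii. Killip--Simon problem and Jacobi flow on GMP matrices. \emph{Adv. Math.} 323 (2018).
\end{thebibliography}
\end{document}
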